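\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Bergman versus analytic Besov spaces]{Bergman versus analytic Besov spaces of tube domains over symmetric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32A36, 32M15, 42B35, 46B15}

\begin{abstract}
We prove that, for $p>2$, the Box operator of a symmetric cone maps the Bergman space $A^p_\nu$ onto $A^p_{\nu+p}$ exactly when the Bergman projection is bounded on $L^p_\nu$. This solves a problem of B\'ekoll\'e, Bonami, Garrig\'os, Ricci and Sehba. We also prove that, apart from a range of small weights in dimension three, the same condition decides whether $A^p_\nu$ is isomorphic to $\ell^p$ and whether it has an unconditional basis.
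\end{abstract}
\maketitle

\section{Introduction}

Fix an irreducible symmetric cone $\Omega\subset\R^n$, $n\ge3$, with rank $r$ and determinant $\Delta$, and let $\D=\R^n+i\Omega$. The model case is the Lorentz cone, for which $r=2$ and $\Delta(y)=y_1^2-y_2^2-\dots-y_n^2$. Throughout,
$$a=\frac nr-1,\qquad q_\nu=1+\frac\nu a,\qquad \tilde q_\nu=2+\frac{\nu+1}{a}.$$

For $1\le p<\infty$, let $L^p_\nu$ be the Lebesgue space of the measure $dV_\nu=\Delta^{\nu-n/r}(y)\,dx\,dy$ on $\D$, with norm $\|\cdot\|_{p,\nu}$. Its holomorphic elements form the Bergman space $A^p_\nu$, which is nonzero exactly when $\nu>a$. For $s\ge0$, we write $A^\infty_s$ for the space of holomorphic $F$ such that $\Delta^s(\im z)F(z)$ is bounded.

The Bergman projection $P_\nu:L^2_\nu\to A^2_\nu$ has kernel $K_\nu(z,w)=c_\nu\Delta^{-\nu-n/r}((z-\bar w)/i)$. For $p\geq2$, it can be bounded on $L^p_\nu$ only if $p<\min\{\tilde q_\nu,2q_\nu\}$ (see \cite{BBGR}). The converse is conjectured in \cite{BBGRS}. For Lorentz cones it follows from the decoupling theorem of Bourgain and Demeter (see \cite{BD,BN,BGN}).

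Let $\Box=\Delta(\frac1i\frac{\partial}{\partial x})$. For $p\ge2$, the boundedness of $P_\nu$ amounts to Hardy's inequality for $(p,\nu)$:
\begin{equation}\label{hardy}
\|F\|_{p,\nu}\le C\|\Box F\|_{p,\nu+p},\qquad F\in A^p_\nu .
\end{equation}
Given $\nu\in\R$, let $k_0=k_0(p,\nu)$ be the least integer $k\ge0$ such that $\nu+kp>a$ and Hardy's inequality holds for $(p,\nu+kp)$. The analytic Besov space $\mathbb B^p_\nu$ of \cite{BBGRS} consists of the holomorphic $F$ with $\Box^{k_0}F\in A^p_{\nu+k_0p}$, taken modulo $\ker\Box^{k_0}$. The Bloch space is defined in the same way by the condition $\Box^{m_*}F\in A^\infty_{m_*}$, where $m_*$ is the least integer greater than $a$.

When $P_\nu$ is unbounded, the usual duality and atomic decomposition of $A^p_\nu$ are lost. For this reason Nana and Sehba \cite{NS} let their Toeplitz and Hankel operators take values in Besov spaces. One might hope to return to Bergman spaces in two ways. The first is to choose a representative in $A^p_\nu$ for each class in $\mathbb B^p_\nu$. The second is to find another projection, other atoms or another duality pairing for $A^p_\nu$. We show that the first is impossible. So is the second, with one range of parameters in dimension three left partly undecided. The proofs do not require knowing for which $p$ the projection is bounded.

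\section{Statement of results}

We begin with representatives. B\'ekoll\'e, Bonami, Garrig\'os, Ricci and Sehba \cite[Section 1]{BBGRS} ask, for $1\le p\le\infty$ and $\nu\in\R$, for the least integer $\ell\ge0$ such that
\begin{equation}\label{question}
\inf_{\Box^{\ell+m}H=0}\|\Delta^\ell\Box^\ell(F+H)\|_{L^p_\nu}\le C_m\|\Delta^{\ell+m}\Box^{\ell+m}F\|_{L^p_\nu}
\end{equation}
for all $m\ge1$ and all holomorphic $F$. Here $H$ is holomorphic and $L^\infty_\nu=L^\infty$. They single this out as their main open problem besides the conjecture on $P_\nu$. They observe that Hardy's inequality implies \eqref{question} and ask whether the converse holds. They also obtain the necessary condition $\ell+\nu/p>a\max\{\frac1p,\frac12-\frac1p\}$, which for the Bloch space leaves the gap between $a/2$ and $a$. We prove the converse.

\begin{theorem}\label{th:box}
Let $m\ge1$ be an integer.
\begin{itemize}
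\item[(i)] Let $\nu>a$ and $2\le p<\infty$. Then $\Box^m:A^p_\nu\to A^p_{\nu+mp}$ is onto if and only if $P_\nu$ is bounded on $L^p_\nu$.
\item[(ii)] Let $s\ge0$. Then $\Box^m:A^\infty_s\to A^\infty_{s+m}$ is onto if and only if $s>a$.
\end{itemize}
\end{theorem}

Each part of the next corollary answers a question from the introduction of \cite{BBGRS}.

\begin{corollary}\label{cor:box}
\begin{itemize}
\item[(i)] The least $\ell$ in \eqref{question} is $k_0(p,\nu)$ if $p<\infty$, and $m_*$ if $p=\infty$.
\item[(ii)] There is a Bloch class such that $\Delta^j\Box^jF$ is unbounded for every representative $F$ and every integer $0\le j\le a$.
\item[(iii)] Let $\nu>a$ and $2\le p<\infty$. Every bounded functional on $A^{p'}_\nu$ has the form $f\mapsto\int f\bar g\,dV_\nu$ with $g\in A^p_\nu$ if and only if $P_\nu$ is bounded on $L^p_\nu$.
\end{itemize}
\end{corollary}

We turn to $A^p_\nu$ as a Banach space. Lindenstrauss and Pe\l czy\'nski \cite{LP} proved that the Bergman space $A^p$ of the disc is isomorphic to $\ell^p$, and Coifman and Rochberg \cite{CR} introduced atomic decompositions by Bergman kernels. On tubes and homogeneous Siegel domains, these particular decompositions and the natural duality pairings are known to be tied to the boundedness of Bergman projections \cite{BBGRS,CP}. Our next result allows arbitrary projections, atoms and isomorphisms.

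\begin{theorem}\label{th:main}
Let $\nu>a$ and $2<p<\infty$. Consider the following assertions.
\begin{itemize}
\item[(a)] $P_\nu$ is bounded on $L^p_\nu$.
\item[(b)] There is a bounded projection of $L^p_\nu$ onto $A^p_\nu$.
\item[(c)] $A^p_\nu$ is isomorphic to $\ell^p$.
\item[(d)] $A^p_\nu$ has an unconditional basis.
\item[(e)] Some bounded operator maps $\ell^p$ (equivalently, $\mathbb B^p_\nu$) onto $A^p_\nu$.
\item[(f)] $(A^p_\nu)^*$ is isomorphic to a subspace of an $L^{p'}$ space.
\end{itemize}
Then {\rm(a)} and {\rm(b)} are equivalent. All six assertions are equivalent, except possibly when $n=3$, $\nu<1$ and $2+4\nu\le p<6$.
\end{theorem}

The exception never concerns the unweighted spaces, for which $\nu=n/r$. Above the critical exponent, more is true.

\begin{theorem}\label{th:lattice}
Let $\nu>a$ and $\max\{\tilde q_\nu,\tilde q_1\}<p<\infty$. Then $A^p_\nu$ is not isomorphic to a complemented subspace of a Banach lattice, and its dual embeds in no $L^\sigma$ space with $1\le\sigma<\infty$. In particular, there are no $b_j\in A^p_\nu$ and $u_j\in(A^p_\nu)^*$ such that $f=\sum_ju_j(f)b_j$ unconditionally for all $f\in A^p_\nu$.
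\end{theorem}

For these exponents, then, the dual of $A^p_\nu$ is not a Bergman or Besov space under any pairing. For bounded domains with Lebesgue measure we obtain the following.

\begin{corollary}\label{cor:bounded}
Let $D\subset\mathbb C^N$ be an irreducible bounded symmetric domain of rank $r\ge2$ whose associated cone has dimension $n$. If $2+\frac{N+r}{n-r}\le p<\infty$, then $A^p(D)$ has no unconditional basis and is not complemented in $L^p(D)$. If $D$ is the Lie ball of $\mathbb C^n$ and $1\le p<\infty$, then $A^p(D)$ has an unconditional basis if and only if $p<\frac{3n-2}{n-2}$.
\end{corollary}

The proof of Theorem \ref{th:box} rests on the fact that periodic waves return arbitrarily close to their initial state. We pass to periodic functions as in de Leeuw's transference theorem \cite{dL}. Absolutely summing operators as an obstruction to unconditional bases are due to Gordon and Lewis \cite{GL}. Their use for translation invariant spaces goes back to Pisier \cite{Pi} and to Kwapie\'n and Pe\l czy\'nski \cite{KP}. See \cite{MLZ} for a recent result of this kind on Dirichlet series.

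We write $A\lesssim B$ for $A\le CB$ with a constant independent of the varying quantities, and $A\simeq B$ when this holds in both directions. The conjugate exponent of $p$ is $p'$.

\section{Some useful facts}

\subsection{Symmetric cones and Peirce coordinates}
We refer to \cite{FK} for this subsection. We view $\R^n$ as a Euclidean Jordan algebra with unit $e$ and inner product $(x|y)=\operatorname{tr}(xy)$. A primitive idempotent $c_1$ gives an orthogonal decomposition
$$\R^n=\R c_1\oplus V_{1/2}\oplus V_0,\qquad \dim V_{1/2}=2a.$$
Write $\xi=(\tau,\eta,\zeta)=(\tau,\xi')$ and $x=(t,x')$ accordingly. Let $\Omega_0$ be the cone of $V_0$, and put $\mathcal U=\{\xi:\zeta\in\Omega_0\}$. The Schur complement formula gives
\begin{equation}\label{schur}
\Delta(\xi)=\Delta_0(\zeta)\rho(\xi),\qquad \rho(\xi)=\tau-Q(\xi'),\qquad \Omega=\{\xi\in\mathcal U:\rho(\xi)>0\}.
\end{equation}
Here $\Delta_0$ is the determinant of $V_0$, and $Q(\cdot,\zeta)$ is a positive definite quadratic form on $V_{1/2}$ depending smoothly on $\zeta\in\Omega_0$.

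There is a solvable linear group $H$ such that $h\mapsto he$ and $h\mapsto h^*e$ are diffeomorphisms of $H$ onto $\Omega$. Put $\Delta(h)=\Delta(he)=\Delta(h^*e)$, so that $\det h=\Delta(h)^{n/r}$. Under these two maps, the measure $\Delta^{-n/r}(y)dy$ corresponds to a left Haar measure $dh$ and a right Haar measure $d^*h$, respectively.

The group $S$ of maps $g=(x,h):z\mapsto hz+x$ acts simply transitively on $\D$. Its left and right Haar measures are
$$d\lambda(g)=\Delta(h)^{-n/r}dx\,dh,\qquad d\lambda^*(g)=dx\,d^*h=w(g)\,d\lambda(g),$$
where $w$ is a positive character of $S$. Inversion exchanges them. Under $g\mapsto g(ie)$, the measure $\lambda$ becomes $\Delta^{-2n/r}(y)\,dx\,dy$.

\subsection{The Gamma function and test functions}
The Gamma function $\Gamma_\Omega$ of the cone is positive and continuous on $(a,\infty)$, with a simple pole at $a$. For $\alpha>a$,
\begin{equation}\label{laplace}
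F_\alpha(z):=\Delta^{-\alpha}\Big(\frac{z+ie}{i}\Big)=\frac1{\Gamma_\Omega(\alpha)}\int_\Omega e^{i(z+ie|\xi)}\Delta^{\alpha-n/r}(\xi)\,d\xi .
\end{equation}
We also have (see \cite{FK,BBGNPR})
\begin{align}
\int_{\R^n}|F_\alpha(x+iy)|\,dx&=J_\alpha\,\Delta^{n/r-\alpha}(y+e)&&(\alpha>2a+1),\label{xint}\\
\int_\Omega\Delta^{-\alpha}(y+e)\Delta^{\nu-n/r}(y)\,dy&=\frac{\Gamma_\Omega(\nu)\Gamma_\Omega(\alpha-\nu)}{\Gamma_\Omega(\alpha)}&&(\nu>a,\ \alpha-\nu>a).\label{beta}
\end{align}
On $\D$, the function $|\Delta((z+ie)/i)|$ is at least $\max\{1,\Delta(\im z)\}$ and tends to infinity with $|z|$. In particular, $J_\alpha$ decreases with $\alpha$.

We put $\hat u(\xi)=\int u(x)e^{-i(x|\xi)}dx$ and $\check u(\xi)=\hat u(-\xi)$. Let $\mathcal S_\Omega$ be the space of functions
$$\mathcal L\phi(z)=\int e^{i(z|\xi)}\phi(\xi)\,d\xi,\qquad \phi\in C_c^\infty(\Omega).$$
They are \emph{rapidly decreasing}: all their derivatives are $O((1+|z|)^{-M})$ on $\D$ for every $M$. We fix $\chi\in\mathcal S_\Omega$ with $\chi(0)=1$.

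For $p<\infty$, the space $\mathcal S_\Omega$ is dense in $A^p_\nu$. Indeed, $f$ is the limit of $\chi(\eps z)f(z+i\eps e)$. This is the transform of a Schwartz function supported in $\xi_0+\overline\Omega$ for some $\xi_0\in\Omega$, which can be truncated smoothly at infinity. Finally, the mean value property gives
\begin{equation}\label{mean}
\|f(\cdot+ie)\|_{L^p(\R^n)}+\sup_{z\in\D}|f(z+ie)|\lesssim\|f\|_{p,\nu},\qquad f\in A^p_\nu .
\end{equation}

\subsection{Integral operators and the Box operator}
The operator $\Box$ is bounded from $A^p_\nu$ to $A^p_{\nu+p}$ and from $A^\infty_s$ to $A^\infty_{s+1}$. It maps the space of all holomorphic functions on $\D$ onto itself. We take the following from \cite[Sections 1--3]{BBGRS}.

\begin{proposition}\label{known}
Let $\nu>a$, $1\le p<\infty$ and $m\ge1$.
\begin{itemize}
\item[(i)] Inequality \eqref{hardy} holds if $p\le2$. For $p\ge2$, it holds if and only if $P_\nu$ is bounded on $L^p_\nu$. When it holds, $\Box^m:A^p_\nu\to A^p_{\nu+mp}$ is an isomorphism.
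\item[(ii)] If $p<\tilde q_\nu$, then $\Box^m$ is injective on $A^p_\nu$.
\item[(iii)] If $s>a$, then $P_{\nu+s}$ maps $\Delta^{-s}L^\infty$ into $A^\infty_s$ and is the identity on $A^\infty_s$.
\item[(iv)] If $p\ge2$ and $m\geq k_0(p,\nu)$, the pairing $\int f\bar G\,dV_{\nu+m}$ identifies $(A^{p'}_\nu)^*$ with $A^p_{\nu+mp}$. For $G=\Box^mg$ with $g\in A^p_\nu$, it equals a fixed nonzero multiple of $\int f\bar g\,dV_\nu$.
\end{itemize}
\end{proposition}

Let $P^+_\mu f=\int|K_\mu(\cdot,w)|f(w)\,dV_\mu(w)$. We need a special case of a theorem of Sehba \cite{Se}.

\begin{lemma}\label{positive}
Let $\nu>a$ and $1\le q<q_\nu$. Then $P_\mu^+$ is bounded on $L^q_\nu$ for all large $\mu$.
\end{lemma}

\subsection{Summing operators and unconditional bases}
For an operator $T$ on a Banach space $X$ and $1\le\sigma<\infty$, the $\sigma$-summing norm $\pi_\sigma(T)$ is the best constant in
$$\Big(\sum_i\|Tg_i\|^\sigma\Big)^{1/\sigma}\le\pi_\sigma(T)\sup_{\|u\|_{X^*}\le1}\Big(\sum_i|u(g_i)|^\sigma\Big)^{1/\sigma}.$$
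It decreases with $\sigma$. For a family of functionals $u_\omega$, the definition shows that
\begin{equation}\label{dom}
\|Tf\|^\sigma\le\int|u_\omega(f)|^\sigma d\omega\ \text{ for all }f\quad\Longrightarrow\quad\pi_\sigma(T)^\sigma\le\int\|u_\omega\|^\sigma d\omega .
\end{equation}

Let $(\epsilon_k)$ be independent random signs. We say that $X$ has property $(G_\sigma)$ if, for all finite families $y_k\in X^*$ and $f_k\in X$,
$$\Big|\sum_ky_k(f_k)\Big|\lesssim\pi_\sigma(T)\;\E\Big\|\sum_k\epsilon_kf_k\Big\|,\qquad\text{where } Tf=(y_k(f))_k\in\ell^2 .$$
This is a variant of the Gaussian average property of \cite{CN}. It is invariant under isomorphisms and passes to complemented subspaces. The next lemma uses only standard arguments.

\begin{lemma}\label{banach}
Let $X$ be a closed subspace of a separable $L^p$ space, $2<p<\infty$.
\begin{itemize}
\item[(i)] If $X^*$ embeds in an $L^\sigma$ space, $1\le\sigma<\infty$, then $X$ has $(G_\sigma)$.
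\item[(ii)] If $X$ has an unconditional basis, then $X$ has $(G_{p'})$.
\item[(iii)] If $X$ is isomorphic to a complemented subspace of a Banach lattice, then $X$ has $(G_1)$.
\item[(iv)] If $X$ has $(G_\sigma)$ for some $\sigma$, then it has $(G_\sigma)$ for all $1\le\sigma<p'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Compose the embedding with a finite rank conditional expectation that is close to the identity on the image of $\operatorname{span}\{y_k\}$. As $X$ is reflexive, we obtain finitely many $g_i\in X$ such that $\sum_i|y(g_i)|^\sigma\lesssim\|y\|^\sigma$ on $X^*$, with the reverse inequality on $\operatorname{span}\{y_k\}$. By Khinchine's inequality,
$$\E\Big\|\sum_k\epsilon_ky_k\Big\|^\sigma\lesssim\sum_i\|Tg_i\|^\sigma\lesssim\pi_\sigma(T)^\sigma .$$
Since $\sum y_k(f_k)=\E(\sum\epsilon_ky_k)(\sum\epsilon_kf_k)$, the Cauchy--Schwarz and Kahane inequalities give $(G_\sigma)$.

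(ii) Let $(b_i)$ be the basis. We may assume that the sums $f_k=\sum_if_{k,i}b_i$ are finite. Put $g_i=(\sum_k|f_{k,i}|^2)^{1/2}b_i$, discard the zero terms, and let $G=(\sum|g_i|^2)^{1/2}$. Then $|\sum y_k(f_k)|\le\sum\|Tg_i\|$. Unconditionality and Khinchine's inequality give
$$\|G\|_p\lesssim\Big\|\sum_i g_i\Big\|\lesssim\Big\|\sum_i\E\Big|\sum_k\epsilon_kf_{k,i}\Big|\,b_i\Big\|\lesssim\E\Big\|\sum_k\epsilon_kf_k\Big\| .$$
Normalize $\|G\|_p=1$ and put $t_i=\int|g_i|^2G^{p-2}$, so that $\sum t_i=1$. For scalars $c_i$, Jensen's inequality gives
$$\Big\|\sum c_ig_i\Big\|^p\lesssim\int\Big(\sum|c_i|^2|g_i|^2\Big)^{p/2}\le\sum|c_i|^pt_i .$$
By duality, $\sum|u(t_i^{-1/p}g_i)|^{p'}\lesssim\|u\|^{p'}$ for $u\in X^*$. Hence, by H\"older's inequality,
$$\sum\|Tg_i\|\le\Big(\sum\|T(t_i^{-1/p}g_i)\|^{p'}\Big)^{1/p'}\lesssim\pi_{p'}(T).$$

(iii) By the Gordon--Lewis theorem (\cite{GL}, \cite[Chapter 17]{DJT}), $T=BA$ factors through an $L^1$ space with $\|A\|\|B\|\lesssim\pi_1(T)$. The operator $B$ is integration against an $\ell^2$-valued function bounded by $\|B\|$. So $|\sum y_k(f_k)|\le\|B\|\int(\sum|Af_k|^2)^{1/2}$, and Khinchine's inequality concludes.

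(iv) Clearly $(G_\sigma)$ implies $(G_1)$. Since $X$ has cotype $p$, Maurey's theorem \cite[Corollary 11.16]{DJT} gives $\pi_1(T)\lesssim\pi_\sigma(T)$ for $\sigma<p'$.
\end{proof}

We shall use $(G_\sigma)$ for $X=A^p_\nu$ in continuous form. Let $E$ be a compact metric space with a finite measure $d\omega$. Let $\omega\mapsto f_\omega\in X$ be continuous, let $\omega\mapsto y_\omega\in X^*$ be weak-$*$ continuous, and put $Tf=(y_\omega(f))_\omega\in L^2(E)$. Then $(G_\sigma)$ implies
\begin{equation}\label{G}
\Big|\int_Ey_\omega(f_\omega)\,d\omega\Big|\lesssim\pi_\sigma(T)\,\Big\|\Big(\int_E|f_\omega|^2d\omega\Big)^{1/2}\Big\|_{p,\nu}.
\end{equation}
To see this, take a partition $(E_k)$ of $E$ and apply $(G_\sigma)$ to $|E_k|^{-1/2}\int_{E_k}y_\omega\,d\omega$ and $|E_k|^{-1/2}\int_{E_k}f_\omega\,d\omega$. Bound the right side by the Bessel and Khinchine inequalities, and let the mesh tend to zero.

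\section{The Box operator from $A^p_\nu$ to $A^p_{\nu+mp}$}

This section contains the proofs of Theorem \ref{th:box} and Corollary \ref{cor:box}. We put $X=A^p_\nu$ and $Y=A^p_{\nu+mp}$ if $2\le p<\infty$, and $X=A^\infty_s$ and $Y=A^\infty_{s+m}$ if $p=\infty$. Surjectivity controls $F$ only modulo $\ker\Box^m$. The next lemma removes this restriction.

\begin{lemma}\label{recurrence}
Assume that $\Box^m:X\to Y$ is onto. Then
\begin{equation}\label{test}
\Big|\int_{\R^n}F(x+ie)u(x)\,dx\Big|\lesssim\|\Box^mF\|_Y\,\|u\|_{p'}
\end{equation}
for all rapidly decreasing holomorphic $F$ and all $u$ with $\check u\in C_c^\infty(\mathcal U)$.
\end{lemma}

\begin{proof}
Write $f=F(\cdot+ie)$ and $G=\Box^mF$.

\smallskip
\emph{Step 1.} Suppose first that $\check u=\Delta^m\check v$ with $v$ a Schwartz function. By the open mapping theorem, there is $\tilde F\in X$ with $\Box^m\tilde F=G$ and $\|\tilde F\|_X\lesssim\|G\|_Y$. Integration by parts gives
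$$\int fu=\int G(\cdot+ie)\,v=\int\tilde F(\cdot+ie)\,u .$$
Since $\|\tilde F(\cdot+ie)\|_p\lesssim\|\tilde F\|_X$, inequality \eqref{test} holds for these $u$, say with constant $C_0$.

For a general $u$ and $T>0$, define $u_T$ by
$$\check u_T=(1-e^{iT\rho})^m\,\check u .$$
By \eqref{schur}, $\check u_T/\Delta^m\in C_c^\infty(\mathcal U)$. So the preceding case applies to all finite sums of translates of $u_T$.

\smallskip
\emph{Step 2.} Identify $V_{1/2}\oplus V_0$ with $\R^{n-1}$, fix $N\ge1$, and let $Z=\R\times(\R/N\mathbb Z)^{n-1}$. For a function $g$ put
$$\Sigma_Rg=\sum_{k\in\{1,\dots,R\}^{n-1}}g(\cdot-Nk),\qquad g^\#=\sum_{k\in\mathbb Z^{n-1}}g(\cdot-Nk).$$
If $g$ is a Schwartz function, then as $R\to\infty$,
$$R^{1-n}\int\Sigma_Rf\,\Sigma_Rg\to\int_Zf^\#g^\#,\qquad R^{(1-n)/p'}\|\Sigma_Rg\|_{p'}\to\|g^\#\|_{L^{p'}(Z)} .$$
Let $M_N$ be the norm of $|G|^\#$ computed as in $Y$, but with $x$ ranging over $Z$. Then $\|\Sigma_RG\|_Y\le R^{(n-1)/p}M_N$. This is clear for $p=\infty$, and otherwise it follows from $|\Sigma_RG|^p\le(|G|^\#)^{p-1}\,\Sigma_R|G|$. Apply Step 1 to $\Sigma_RF$ and $\Sigma_Ru_T$, divide by $R^{n-1}$, and let $R\to\infty$. We obtain
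\begin{equation}\label{periodic}
\Big|\int_Zf^\#u_T^\#\Big|\le C_0M_N\|u_T^\#\|_{L^{p'}(Z)} .
\end{equation}

\smallskip
\emph{Step 3.} By Poisson summation, $u^\#(t,x')=\sum_{\xi'\in\Lambda}b_{\xi'}(t)e^{-i(x'|\xi')}$ with Schwartz functions $b_{\xi'}$. The set $\Lambda\subset V_{1/2}\times\Omega_0$ is finite, because $\check u$ has compact support. In the same way,
$$u_T^\#(t,x')=\sum_{j=0}^m(-1)^j\binom mj\sum_{\xi'\in\Lambda}e^{-ijTQ(\xi')}\,b_{\xi'}(t-jT)\,e^{-i(x'|\xi')} .$$
By Dirichlet's approximation theorem, there is a sequence $T\to\infty$ along which $e^{iTQ(\xi')}\to1$ for all $\xi'\in\Lambda$. Along it,
$$u_T^\#(t,x')-\sum_{j=0}^m(-1)^j\binom mju^\#(t-jT,x')\longrightarrow0\quad\text{in }L^{p'}(Z).$$
The integrals of the terms with $j\ge1$ against $f^\#$ tend to zero, since $f^\#$ and $u^\#$ decay rapidly in $t$. Hence \eqref{periodic} gives
$$\Big|\int_Zf^\#u^\#\Big|\le2^mC_0M_N\|u^\#\|_{L^{p'}(Z)} .$$
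Finally let $N\to\infty$. By rapid decay, $\int_Zf^\#u^\#\to\int fu$, $M_N\to\|G\|_Y$ and $\|u^\#\|_{L^{p'}(Z)}\to\|u\|_{p'}$. This proves \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:box}]
We start with the sufficiency. In (i) it is Proposition \ref{known}(i). In (ii), let $s>a$ and $G\in A^\infty_{s+m}$. By Proposition \ref{known}(iii), $F=P_{\nu+s}(\Delta^mG)$ belongs to $A^\infty_s$, for any $\nu>a$. Since $\Box^mK_{\nu+s}$ is a nonzero multiple of $K_{\nu+s+m}$, the function $\Box^mF$ is a nonzero multiple of $P_{\nu+s+m}G=G$.

For the necessity, assume that $\Box^m:X\to Y$ is onto. If $p<\tilde q_\nu$, then $\Box^m$ is also injective, so
$$\|F\|_{p,\nu}\lesssim\|\Box^mF\|_{p,\nu+mp}\lesssim\|\Box F\|_{p,\nu+p}.$$
Thus \eqref{hardy} holds and $P_\nu$ is bounded.

It remains to reach a contradiction when $\tilde q_\nu\le p<\infty$, and when $p=\infty$ and $s\le a$. For $0<\eps<1$ we claim that
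\begin{equation}\label{normF}
\|F_{a+\eps+m}\|_Y\le\|F_{a+\eps}\|_X\lesssim\eps^{-1/p}.
\end{equation}
The first inequality follows from $|\Delta((z+ie)/i)|\ge\Delta(\im z)$. For $p<\infty$, the second follows from \eqref{xint} and \eqref{beta}, because $p(a+\eps)-\frac nr-\nu\ge a+p\eps$. For $p=\infty$, we have $\Delta^s(\im z)|F_{a+\eps}(z)|\le|\Delta((z+ie)/i)|^{-\eps}$, which is at most $1$ and vanishes at infinity.

In both cases the rapidly decreasing functions $\chi(z/R)F_{a+\eps}(z)$ converge to $F_{a+\eps}$ in $X$ as $R\to\infty$. So \eqref{test} holds for $F=F_{a+\eps}$.

Fix a closed ball $B\subset V_{1/2}\times\Omega_0$. Choose $\check u\in C_c^\infty(\mathcal U)$ nonnegative and equal to $1$ on $\{\xi'\in B,\ 0\le\rho\le1\}$. By \eqref{laplace}, the left side of \eqref{test} is
$$\frac1{\Gamma_\Omega(a+\eps)}\int_\Omega e^{-2(e|\xi)}\Delta^{\eps-1}(\xi)\check u(\xi)\,d\xi\gtrsim\eps\int_0^1\rho^{\eps-1}d\rho=1 .$$
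On the other hand, \eqref{laplace} and \eqref{normF} give
$$\|\Box^mF_{a+\eps}\|_Y=\frac{\Gamma_\Omega(a+\eps+m)}{\Gamma_\Omega(a+\eps)}\|F_{a+\eps+m}\|_Y\lesssim\eps^{1-1/p}.$$
Letting $\eps\to0$ gives the contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:box}]
(i) Since $\Box^\ell$ is onto on holomorphic functions, \eqref{question} says that $\Box^m$ maps $A^p_{\nu+\ell p}$ onto $A^p_{\nu+(\ell+m)p}$, or $A^\infty_\ell$ onto $A^\infty_{\ell+m}$ if $p=\infty$. If $p<\infty$ and $\nu+\ell p\le a$, this fails for large $m$, as the first space is zero. In the other cases, apply Theorem \ref{th:box} and Proposition \ref{known}(i).

(ii) By Theorem \ref{th:box}(ii), there is $G\in A^\infty_{m_*}$ outside $\Box(A^\infty_{m_*-1})$. Take the class of solutions of $\Box^{m_*}F=G$. If $\Box^jF\in A^\infty_j$ for some $j\le m_*-1$, then $\Box^{m_*-1}F\in A^\infty_{m_*-1}$, which is impossible.

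(iii) Combine Proposition \ref{known}(iv) with Theorem \ref{th:box}(i).
\end{proof}

\section{Projections onto $A^p_\nu$ and unconditional bases}

Here we prove Theorems \ref{th:main} and \ref{th:lattice}. Throughout, $\nu>a$, $2<p<\infty$ and $X=A^p_\nu$.

\subsection{Bounded projections, and property $(G_{p'})$ for $p<2q_\nu$}
The next proof combines an orthogonality relation of Duflo--Moore type \cite{DM} with the amenability of $H$. For projections, it takes the place of Rudin's averaging argument \cite{Ru}.

\begin{proposition}\label{rigid}
Assume either that $X$ is complemented in $L^p_\nu$, or that $p<2q_\nu$ and $X$ has $(G_{p'})$. Then $P_\nu$ is bounded on $L^p_\nu$.
\end{proposition}

\begin{proof}
Let $F=\mathcal L\Psi\in\mathcal S_\Omega$ with $\|F\|_{p,\nu}=1$, and put $\eps=\|\Box F\|_{p,\nu+p}>0$. By density and Proposition \ref{known}(i), it suffices to prove that $\eps\gtrsim1$. All implicit constants below are independent of $F$.

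Let $s=(\nu+n/r)/p$. For $g=(x,h)\in S$, the operator $U_gf=\Delta(h)^sf\circ g$ is an isometry of $L^p_\nu$ and of $X$, and $U_gU_{g_0}=U_{g_0g}$.

For $\psi\in C_c^\infty(\Omega)$, put
$$\langle f,\psi\rangle=\int f(x+ie)k(x)\,dx,\qquad\text{where }\check k(\xi)=e^{(e|\xi)}\psi(\xi).$$
This is a bounded functional on $X$, and $\langle\mathcal L\phi,\psi\rangle=\int\phi\psi$. Minkowski's inequality gives $\int_S|\langle U_gf,\psi\rangle|^pd\lambda\le\|k\|_1^p\|f\|_{p,\nu}^p$. Moreover $\langle f,\psi\rangle=\langle\Box f,\psi/\Delta\rangle$ and $\Box U_gF=\Delta(h)^{s+1}(\Box F)\circ g$. So the same inequality for the weight $\nu+p$ yields
\begin{equation}\label{coef}
\int_S|\langle U_gF,\psi\rangle|^p\,d\lambda(g)\le C_\psi\,\eps^p .
\end{equation}
We fix a nonzero $\psi\ge0$ and write $c(f)=\langle f,\psi\rangle$.

\smallskip
\emph{Step 1: a reproducing formula.} Choose $\Theta\in C_c(\D)$ such that the functional $u(f)=\int f\Theta\,dV_\nu$ satisfies $\|u\|\le2$ and $u(F)=1$. Put $\upsilon(\xi)=\int e^{i(z|\xi)}\Theta(z)\,dV_\nu(z)$, so that $\int\upsilon\Psi=1$. For $f=\mathcal L\phi$ and $\psi_1\in C_c^\infty(\Omega)$ we have
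\begin{align*}
u(U_gf)&=\Delta(h)^s\int\phi(\xi)\upsilon(h^*\xi)e^{i(x|\xi)}d\xi,\\
\beta(g):=\langle U_{g^{-1}}F,\psi_1\rangle&=\Delta(h)^{n/r-s}\int\Psi(h^*\xi)\psi_1(\xi)e^{-i(x|\xi)}d\xi .
\end{align*}
The function $\beta$ vanishes unless $h$ lies in a compact set $L\subset H$, which we take to contain the identity. It decays rapidly in $x$, uniformly in $h$. By Parseval's formula,
$$\int_Su(U_gf)\beta(g)\,d\lambda^*(g)=(2\pi)^n\int\phi(\xi)\psi_1(\xi)\int_H(\upsilon\Psi)(h^*\xi)\Delta(h)^{n/r}d^*h\,d\xi .$$
For $\xi=e$, the inner integral is $\int\upsilon\Psi=1$. For $\xi=h_0^*e$, the substitution $h\mapsto h_0^{-1}h$ shows that it equals a positive character of $h_0$. It is therefore a smooth positive function $\omega(\xi)$ that does not depend on $F$ or $u$.

Choose $\psi_1=(2\pi)^{-n}\psi/\omega$. The right side is then $c(f)$, and by density the identity holds for all $f\in X$. Replacing $f$ by $U_{g_0}f$, we get
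\begin{equation}\label{repr}
c(U_{g_0}f)=\int_Su(U_{g_0g}f)\beta(g)\,d\lambda^*(g),\qquad \|\beta\|_{L^p(\lambda^*)}\lesssim\eps .
\end{equation}
The bound on $\beta$ is \eqref{coef}, after inversion.

\smallskip
\emph{Step 2: localization.} The group $H$ is solvable, hence amenable. By \cite{EG}, there is a compact set $\Phi\subset H$ of positive measure with $\int_{\Phi L}d^*h\le2\int_\Phi d^*h$. For $R>0$, put
$$E=\{(x,h):|x|\le R,\ h\in\Phi\},\qquad \theta(x,h)=(1+|x|/R)^{-n-1}\,\mathbf 1_{\Phi L}(h).$$
Then $\theta\gtrsim1$ on $E$ and $\int\theta\,d\lambda^*\lesssim\lambda^*(E)$. Define
$$\mathcal N(f)^{p'}=\int_S\big(|u(U_gf)|^{p'}+|c(U_gf)|^{p'}\big)\theta(g)\,d\lambda^*(g),\qquad y_g(f)=w(g)^{1/p'}c(U_gf).$$

If $g_0=(x_0,h_0)\in E$ and $g=(x,h)$ with $h\in L$, then $\theta(g_0g)\ge(2+|h_0x|/R)^{-n-1}$. By dominated convergence we can fix $R$ so large that
$$\int_{h\in L}|\beta(g)|^p\,\theta(g_0g)^{-p/p'}d\lambda^*(g)\lesssim\eps^p\qquad\text{for all }g_0\in E .$$
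Also,
$$\int_S|u(U_{g_0g}f)|^{p'}\theta(g_0g)\,d\lambda^*(g)\le w(g_0)^{-1}\mathcal N(f)^{p'}.$$
H\"older's inequality in \eqref{repr} now gives the first of the following bounds, and the second is immediate:
\begin{equation}\label{two}
\sup_{g\in E}|y_g(f)|\lesssim\eps\,\mathcal N(f),\qquad\int_E|y_g(f)|^{p'}d\lambda(g)\lesssim\mathcal N(f)^{p'} .
\end{equation}
Fix a large $\gamma$ and put $\varphi=F_\gamma\in X$. By \eqref{laplace}, $c(\varphi)>0$.

\smallskip
\emph{Step 3: the case of a projection.} Let $\Pi$ project $L^p_\nu$ onto $X$. Choose a compact set $K\subset\D$ with $\|c\|\,\|\Pi\|\,\|\varphi\mathbf 1_{\D\setminus K}\|_{p,\nu}\le c(\varphi)/2$, and put $f_g=\Pi U_{g^{-1}}(\varphi\mathbf 1_K)$. Then $|c(U_gf_g)|\ge c(\varphi)/2$.

The function $U_{g^{-1}}(\varphi\mathbf 1_K)$ is supported in $gK$, and $\lambda\{g:z\in gK\}$ is finite and independent of $z$. So H\"older's inequality gives $\int_S|v(f_g)|^{p'}d\lambda(g)\lesssim\|v\|^{p'}$ for all $v\in X^*$. By \eqref{two} and Fubini's theorem,
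$$\lambda^*(E)\lesssim\int_E|y_g(f_g)|^{p'}d\lambda\lesssim\eps^{p'}\int_E\mathcal N(f_g)^{p'}d\lambda\lesssim\eps^{p'}\int\theta\,d\lambda^*\lesssim\eps^{p'}\lambda^*(E).$$
Hence $\eps\gtrsim1$.

\smallskip
\emph{Step 4: the case of $(G_{p'})$.} Let $Tf=(y_g(f))_g\in L^2(E,\lambda)$. Since $p'<2$, the bounds \eqref{two} give $\|Tf\|\lesssim\eps^{1-p'/2}\mathcal N(f)$. By \eqref{dom},
$$\pi_{p'}(T)\lesssim\eps^{1-p'/2}\lambda^*(E)^{1/p'} .$$
This time take $f_g=w(g)^{1/p}U_{g^{-1}}\varphi$, so that $\int_Ey_g(f_g)\,d\lambda=c(\varphi)\lambda^*(E)$.

Identify $g$ with the point $z_0=g(ie)$. Then $U_{g^{-1}}\varphi(z)=\Delta^{\gamma-s}(\im z_0)\Delta^{-\gamma}((z-\bar z_0)/i)$. With $\mu=2\gamma-n/r$, it follows that
$$\int_E|f_g|^2d\lambda(g)=C\,P_\mu^+\big(\Delta^{-2s}w^{2/p}\mathbf 1_E\big).$$
The function in parentheses has norm $\lambda^*(E)^{2/p}$ in $L^{p/2}_\nu$. Since $p/2<q_\nu$ and $\gamma$ is large, Lemma \ref{positive} applies. So \eqref{G} gives
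$$\lambda^*(E)\lesssim\eps^{1-p'/2}\lambda^*(E)^{1/p'}\lambda^*(E)^{1/p},$$
and again $\eps\gtrsim1$.
\end{proof}

\subsection{Property $(G_\sigma)$ for $p\ge\max\{\tilde q_\nu,\tilde q_1\}$}
We need an inequality of Hardy--Littlewood type for functions with spectrum in the cone. It plays the part that Paley's inequality plays for the disc algebra in \cite{KP}. A related inequality for integrable functions with spectrum in a convex set is studied in \cite{Ba}.

\begin{lemma}\label{HL}
Let $1<\sigma<2$ and $\kappa=\frac1\sigma-\frac12$, and let $K_0\subset\Omega_0$ be compact. If $g$ is a Schwartz function and $\hat g$ is supported in $\overline\Omega$, then
$$\int_{\xi\in\Omega,\ \zeta\in K_0}|\hat g(\xi)|^2\rho(\xi)^{-2\kappa n/r}\,d\xi\lesssim\|g\|_\sigma^2 .$$
\end{lemma}

\begin{proof}
Fix $\zeta\in K_0$. Let $g_\zeta$ be the partial Fourier transform of $g$ in the $V_0$ variable. It is a function on $\R\times V_{1/2}$, and we put $A(t)=\|g_\zeta(t,\cdot)\|_\sigma$. For $\im z\ge0$, define $G(z)\in L^2(V_{1/2})$ by
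$$G(z)(\eta)=\int_0^\infty e^{iz\rho}\,\hat g(\rho+Q(\eta,\zeta),\eta,\zeta)\,d\rho .$$
Then $G$ is bounded and continuous on the closed upper half-plane, and holomorphic inside.

By the support condition, for real $t$ the function $G(t)$ is $2\pi e^{-itQ(\cdot,\zeta)}$ times the Fourier transform of $g_\zeta(t,\cdot)$. The $L^\sigma\to L^{\sigma'}$ dispersive estimate for the Schr\"odinger group in dimension $2a$ therefore gives, uniformly in $\zeta\in K_0$,
$$|\langle G(t),G(t')\rangle|\lesssim|t-t'|^{-2a\kappa}A(t)A(t').$$

For fixed $t$, the function $z\mapsto\langle G(t+z),G(t-\bar z)\rangle$ is bounded and holomorphic. So the logarithm of its modulus at $iv$ is at most the integral of its boundary values against the Poisson kernel $\mathcal P_v$. Using $\int\mathcal P_v(t')\log|t'|\,dt'=\log v$ and Jensen's inequality, we obtain
$$\|G(t+iv)\|^2\lesssim v^{-2a\kappa}\,(\mathcal P_v*A)(t)^2 .$$
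Multiply by $v^{2\kappa(a+1)-1}$ and integrate in $t$ and $v$. Plancherel's theorem and the Hardy--Littlewood--Sobolev inequality give
$$\iint|\hat g|^2\rho^{-2\kappa n/r}\,d\rho\,d\eta\lesssim\int_\R|\hat A(\tau)|^2|\tau|^{-2\kappa}d\tau\lesssim\|A\|_\sigma^2=\|g_\zeta\|_\sigma^2 .$$
Finally, by the H\"older, Minkowski and Hausdorff--Young inequalities,
\[\int_{K_0}\|g_\zeta\|_\sigma^2\,d\zeta\lesssim\Big(\int_{V_0}\|g_\zeta\|_\sigma^{\sigma'}d\zeta\Big)^{2/\sigma'}\lesssim\|g\|_\sigma^2 .\qedhere\]
\end{proof}

\begin{proposition}\label{large}
If $p\ge\max\{\tilde q_\nu,\tilde q_1\}$, then $X$ fails $(G_{p'})$. If the inequality is strict, then $X$ fails $(G_\sigma)$ for every $\sigma$.
\end{proposition}

\begin{proof}
Assume that $X$ has $(G_\sigma)$ for some $1<\sigma\le p'$, and put $\kappa=\frac1\sigma-\frac12$. Fix a closed ball $B\subset V_{1/2}\times\Omega_0$ and a large constant $M$. For small $\delta>0$, let
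$$E=\{\xi:\xi'\in B,\ \delta\le\rho(\xi)\le1\},\qquad R=M/\delta,$$
$$\alpha_0=\max\Big\{a,\frac{2(\nu+a)}p\Big\},\qquad\alpha=\alpha_0+\frac1{\log(1/\delta)} .$$
On $E$ we have $\Delta\simeq\rho$ and $\rho^\alpha\simeq\rho^{\alpha_0}$. For $\xi\in E$, define
\begin{align*}
y_\xi(f)&=\rho(\xi)^{-\kappa n/r}\int\overline{\chi(x/R)}^{\,2}\chi(x/R)f(x+ie)e^{-i(x|\xi)}dx,\\
f_\xi(z)&=\rho(\xi)^{(\alpha-n/r)/2}\chi(z/R)e^{i(z|\xi)} .
\end{align*}
We estimate the three quantities in \eqref{G}, with Lebesgue measure on $E$.

Let $g(x)=\chi(x/R)f(x+ie)$. By \eqref{mean}, the Cauchy estimates and the Paley--Wiener theorem, $g$ is a Schwartz function with spectrum in $\overline\Omega$. The integral defining $y_\xi(f)$ is $(\hat g*k_R)(\xi)$, where $\|k_R\|_1$ is independent of $R$ and $k_R$ is supported in $\{|\xi|\le C/R\}$. If $M$ is large, moving $\xi\in E$ by at most $C/R$ changes $\rho$ by at most a factor $2$ and keeps $\zeta$ in a fixed compact subset of $\Omega_0$. So Lemma \ref{HL} gives $\|Tf\|_{L^2(E)}\lesssim\|g\|_\sigma$. By \eqref{dom} and \eqref{mean},
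$$\pi_\sigma(T)\lesssim R^{n/\sigma}.$$

Next, \eqref{laplace} gives
$$\int_E|f_\xi(z)|^2d\xi\lesssim|\chi(z/R)|^2\,\Gamma_\Omega(\alpha)\,\Delta^{-\alpha}(\im z+e).$$
Since $\int|\chi((x+iy)/R)|^pdx\lesssim R^n$, formula \eqref{beta} yields
$$\Big\|\Big(\int_E|f_\xi|^2d\xi\Big)^{1/2}\Big\|_{p,\nu}\lesssim R^{n/p}\,\Gamma_\Omega(\alpha)^{\frac12}\,\Gamma_\Omega\Big(\frac{\alpha p}2-\nu\Big)^{\frac1p}\lesssim R^{n/p}\Big(\log\frac1\delta\Big)^{\frac12+\frac1p}.$$

Finally,
$$y_\xi(f_\xi)=R^n\rho(\xi)^{\frac\alpha2-\frac n{r\sigma}}e^{-(e|\xi)}\int\overline{\chi(x)}^{\,2}\chi(x)\chi(x+ie/R)\,dx ,$$
and the last integral tends to $\int|\chi|^4>0$ as $\delta\to0$. Thus \eqref{G} becomes
\begin{equation}\label{final}
\int_\delta^1\rho^{\frac{\alpha_0}2-\frac n{r\sigma}}\,d\rho\lesssim\delta^{-n(\frac1\sigma-\frac1{p'})}\Big(\log\frac1\delta\Big)^{\frac12+\frac1p}.
\end{equation}

Write $\frac{\alpha_0}2-\frac n{rp'}=-1-b$. A direct computation gives
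$$b=\frac ap\min\Big\{\frac{p-\tilde q_1}2,\ p-\tilde q_\nu\Big\}\ge0 .$$
For $\sigma=p'$, the left side of \eqref{final} is at least $\log(1/\delta)$. This is impossible as $\delta\to0$, since $\frac12+\frac1p<1$. If $b>0$, the left side is $\gtrsim\delta^{-b}$ for all $\sigma\le p'$. Then \eqref{final} also fails for $\sigma<p'$ close to $p'$, and Lemma \ref{banach}(iv) excludes every $\sigma$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:lattice}}

\begin{proof}[Proof of Theorem \ref{th:main}]
Clearly (a) implies (b), and the converse is in Proposition \ref{rigid}.

That (b) implies (c) is the argument of \cite{LP}. Let $\Pi$ be the projection. The unit ball of $X$ is equicontinuous on compact sets. So there is a countable partition of $\D$ whose conditional expectation $\mathcal E$ satisfies $\|f-\mathcal Ef\|\le\|f\|/(2\|\Pi\|)$ on $X$. Then $\Pi\mathcal E$ is invertible on $X$, and the identity of $X$ factors through $\ell^p$. By Pe\l czy\'nski's theorem \cite{Pe}, an infinite-dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$.

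Applied to the weight $\nu+k_0p$, this also shows that $\mathbb B^p_\nu$ is isomorphic to $\ell^p$. So the two forms of (e) agree. It is clear that (c) implies (d) and (e), and (e) implies (f) by duality.

Assume now (d) or (f). By Lemma \ref{banach}, $X$ has $(G_{p'})$. By Proposition \ref{large}, $p<\max\{\tilde q_\nu,\tilde q_1\}$. If $\nu\ge1$, this maximum is $\tilde q_\nu\le2q_\nu$. If $\nu<1$, then $a=1/2$, since $2a$ is a positive integer and $a<\nu$. In that case $n=3$, the maximum is $6$, and $2q_\nu=2+4\nu$. Outside the excluded range we therefore have $p<2q_\nu$, and Proposition \ref{rigid} gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lattice}]
The first two claims follow from Proposition \ref{large} and Lemma \ref{banach}. Suppose that $f=\sum u_j(f)b_j$ unconditionally for all $f$, with $b_j\ne0$. The sequences $(c_j)$ for which $\sum c_jb_j$ converges unconditionally form a Banach lattice under the norm $\sup_{|t_j|\le1}\|\sum t_jc_jb_j\|$. By the closed graph theorem, the identity of $X$ factors through this lattice. This contradicts the first claim.
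\end{proof}

\section{Bergman spaces of bounded symmetric domains}

\begin{proof}[Proof of Corollary \ref{cor:bounded}]
The domain $D$ is biholomorphic to a Siegel domain
$$D'=\{(z,v)\in\mathbb C^n\times\mathbb C^{N-n}:\im z-\Phi(v,v)\in\Omega\},$$
where $\Phi$ is an $\Omega$-Hermitian form. Composition with this map, followed by multiplication by the power $2/p$ of its Jacobian, is an isometry of the $L^p$ spaces that preserves holomorphy. So we may work on $D'$.

Averaging over the rotations $v\mapsto e^{i\theta}v$ shows that $f\mapsto f(z,0)$ is a contractive projection of $A^p(D')$ onto the functions of $z$ alone. By homogeneity, the set $\{v:y-\Phi(v,v)\in\Omega\}$ has volume $C\Delta^{(N-n)/r}(y)$. Hence the range of the projection is $A^p_\nu$ with $\nu=N/r>1$, and $\tilde q_\nu=2+\frac{N+r}{n-r}$.

For $p\ge\tilde q_\nu$, Proposition \ref{large} shows that $A^p_\nu$, and therefore $A^p(D)$, fails $(G_{p'})$. By Lemma \ref{banach}(i) and (ii), $A^p(D)$ is not complemented in $L^p(D)$ and has no unconditional basis.

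For the Lie ball, $N=n$ and $r=2$, so $A^p(D)$ is isometric to $A^p_{n/2}$ and $\tilde q_{n/2}=\frac{3n-2}{n-2}$. If $2<p<\tilde q_{n/2}$, then $P_{n/2}$ is bounded on $L^p_{n/2}$ by \cite{BN,BGN}. If $1\le p\le2$, then $P_\mu$ is a bounded projection onto $A^p_{n/2}$ for large $\mu$, by Lemma \ref{positive}. In both cases the argument for (b)$\Rightarrow$(c) shows that $A^p(D)$ is isomorphic to $\ell^p$.
\end{proof}

\end{document}
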